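\documentclass[11pt,a4paper,reqno]{article}

\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\def\F{\mathbb{F}}
\def\Fq{\F_q}
\def\Fqn{\F_q^n}
\def\Fqm{\F_{q^m}}
\def\Fqmn{\F_{q^m}^n}
\def\rk{\textup{rk}}
\def\mL{\mathscr{L}}

\title{\textbf{A Short Proof of the Classification of\\ Supersolvable Rank-Metric Lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cotardo and Ravagnani determined the modular elements of rank-metric lattices and deduced which of these lattices are supersolvable. We derive both theorems, for all parameters, from a single elementary lemma. The case analysis of the original argument disappears, and the theorem on supersolvability no longer depends on the description of the modular elements.
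\end{abstract}

\bigskip

\section*{Introduction}

This paper gives a short proof of two structure theorems for \textit{rank-metric lattices}. The lattice $\mL_i(n,m;q)$ consists of the subspaces of $\Fqmn$ that are spanned by vectors of rank weight at most $i$.

If the rank weight is replaced by the Hamming weight, one obtains the higher-weight Dowling lattices~\cite{dowling1971,dowling1973}, whose modular elements and supersolvability were studied by Bonin~\cite{bonin}. The rank-metric family is due to Cotardo and Ravagnani~\cite{CR}. Its Whitney numbers encode the number of rank-metric codes with given parameters, and have since been computed in further cases by Cotardo, Ravagnani and Zullo~\cite{CRZ}.

It is proved in~\cite{CR} that, for $i\ge 2$, a proper subspace is a modular element of $\mL_i(n,m;q)$ exactly when all of its vectors have rank at most $i$. From this it is deduced that the lattice is supersolvable exactly when $i\in\{1,n-1,n\}$ or $m\le i$. The argument, which is the only one we know of, runs through six lemmas on the ranks that can occur in a modular element~\cite[Lemmas~3.9--3.14]{CR}. For $i=2$, vectors of rank $3$ and of rank $4$ are handled separately. For $i\ge 3$, a different construction produces a vector of rank $i+1$ or $i+2$, then one of rank $i+1$, and finally a basis of the ambient space.

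After fixing the terminology in Sections~\ref{sec:lattices} and~\ref{sec:rml}, we show in Section~\ref{sec:super} that one lemma can replace these six. Suppose that a vector of large rank in a modular element is written as $y+z$, with $y$ and $z$ of small rank. If $\alpha$ is an entry of $y$ and $u\in\Fqn$, then moving $\alpha u$ from $y$ to $z$ does not raise the rank of $y$. When $\alpha\neq 0$ and the rank of $z$ stays small as well, modularity forces $u$ into the modular element. Applying this once shows that no hyperplane is modular outside the parameter range above. Applying it twice determines all modular elements. In Section~\ref{sec:chi} we recover the characteristic polynomials of the supersolvable lattices.

The theorems are those of~\cite{CR}, and several ingredients come from earlier work. Lemma~\ref{lem:criterion} and part~(1) of Lemma~\ref{lem:key} are~\cite[Lemmas~3.4 and~3.5]{CR}, which adapt~\cite[Lemmas~1.2 and~1.4]{bonin}. Particular vectors of rank one are already moved between summands in the proofs of~\cite[Lemmas~3.9 and~3.10]{CR}, for $i=2$. Our contribution is the general form of this step, which is part~(2) of Lemma~\ref{lem:key}, and the two deductions from it. Everything we need from~\cite{bonin,CR} is proved again below.

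\section{Geometric Lattices}
\label{sec:lattices}

We begin with the little lattice theory that is needed; see~\cite[Chapter~3]{EC1} for background. Let $\mL$ be a finite geometric lattice, with rank function $\rho$ and M\"obius function~$\mu$.

\begin{definition}
We call $t\in\mL$ \textbf{modular} if $\rho(s\wedge t)+\rho(s\vee t)=\rho(s)+\rho(t)$ for every $s\in\mL$. If some maximal chain consists of modular elements, then $\mL$ is \textbf{supersolvable}. The \textbf{characteristic polynomial} of $\mL$ is $\chi(\mL;\lambda):=\sum_{s\in\mL}\mu(0,s)\lambda^{\rho(1)-\rho(s)}$.
\end{definition}

The next theorem is used only in Section~\ref{sec:chi}.

\begin{theorem}[see~\cite{stanley1972}]
\label{thm:stanley}
Let $0=t_0<t_1<\cdots<t_n=1$ be a maximal chain of modular elements of $\mL$, and let $a_k$ count the atoms that lie below $t_k$ but not below $t_{k-1}$. Then $\chi(\mL;\lambda)=\prod_{k=1}^n(\lambda-a_k)$.
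\end{theorem}

\section{Rank-Metric Lattices}
\label{sec:rml}

In this section we introduce the lattices of~\cite{CR} and translate modularity into linear algebra.

\begin{notation}
We fix a prime power $q$ and integers $n,m\ge 2$ and $1\le i\le n$. Spans and dimensions are taken over $\Fqm$ unless $\Fq$ is mentioned. The standard basis of $\Fqmn$ is $e_1,\ldots,e_n$, and $E_k:=\langle e_1,\ldots,e_k\rangle$ for $0\le k\le n$.
\end{notation}

\begin{definition}
For $v\in\Fqmn$, the \textbf{rank} $\rk(v)$ is the $\Fq$-dimension of the $\Fq$-space generated by the entries of $v$. Put $T_i:=\{v\in\Fqmn:\rk(v)\le i\}$. The \textbf{rank-metric lattice} $\mL_i=\mL_i(n,m;q)$ is the set of spans of subsets of $T_i$, ordered by inclusion.
\end{definition}

Expanding the entries of a vector in a generating set of their $\Fq$-span shows that
\begin{equation}
\label{eq:T}
T_i=\{\beta_1u_1+\cdots+\beta_iu_i \,:\, \beta_1,\ldots,\beta_i\in\Fqm,\ u_1,\ldots,u_i\in\Fqn\}.
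\end{equation}
In particular, $T_i$ contains $\Fqn$ and is closed under multiplication by elements of $\Fqm$.

Being the lattice of flats of the spanning set $T_i$, the lattice $\mL_i$ is geometric of rank $n$. Its rank function is the dimension, and its operations are $X\vee Y=X+Y$ and $X\wedge Y=\langle X\cap Y\cap T_i\rangle$.

\begin{lemma}
\label{lem:criterion}
An element $X\in\mL_i$ is modular if and only if $X\cap Y\in\mL_i$ for every $Y\in\mL_i$. In particular, $\Fqmn$ and all subspaces contained in $T_i$ are modular elements.
\end{lemma}

\begin{proof}
Since $\dim(X)+\dim(Y)-\dim(X+Y)=\dim(X\cap Y)$, modularity means that the inclusion $X\wedge Y\subseteq X\cap Y$ is an equality for every $Y\in\mL_i$. The second claim follows because every subspace contained in $T_i$ belongs to $\mL_i$.
\end{proof}

\section{Supersolvability}
\label{sec:super}

The goal of this section is to prove the following two results.

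\begin{theorem}[{\cite[Theorem~3.2]{CR}}]
\label{thm:super}
The lattice $\mL_i(n,m;q)$ is supersolvable if and only if $i\in\{1,n-1,n\}$ or $m\le i$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.15]{CR}}]
\label{thm:modular}
Let $i\ge 2$. A subspace $X$ of $\Fqmn$ is a modular element of $\mL_i(n,m;q)$ if and only if $X\subseteq T_i$ or $X=\Fqmn$.
\end{theorem}

Both rest on the next lemma.

\begin{lemma}
\label{lem:key}
Let $X\in\mL_i$ be modular, and let $y,z\in T_i$ satisfy $y+z\in X\setminus T_i$. Then:
\begin{enumerate}[label=(\arabic*)]
\item $y\in X$;
\item $X$ contains every $u\in\Fqn$ such that $z+\Fqm u\subseteq T_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $y\notin X$, then $X\cap\langle y,z\rangle=\langle y+z\rangle$. This space is not in $\mL_i$, whereas $\langle y,z\rangle$ is, contradicting Lemma~\ref{lem:criterion}.

(2) As $z\in T_i$ and $y+z\notin T_i$, the vector $y$ has a non-zero entry $\alpha$. The entries of $y-\alpha u$ lie in the $\Fq$-span of those of $y$, so $y-\alpha u\in T_i$. Also $z+\alpha u\in T_i$, and these two vectors add up to $y+z$. Thus~(1) gives both $y\in X$ and $y-\alpha u\in X$, whence $u\in X$.
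\end{proof}

We first use the lemma to find the modular elements.

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
By Lemma~\ref{lem:criterion}, we only have to show that a modular element $X\not\subseteq T_i$ equals $\Fqmn$. The set $X\cap T_i$ spans $X$ and is closed under scalar multiplication, but it differs from $X$. Hence there are $y,z\in X\cap T_i$ with $y+z\notin T_i$. Write $z=\beta_1u_1+\cdots+\beta_iu_i$ as in~\eqref{eq:T}. For each $j$ we have $z+\Fqm u_j\subseteq T_i$ by~\eqref{eq:T}, and so $u_j\in X$ by Lemma~\ref{lem:key}(2).

It follows that the partial sums
\[
y_j:=y+\beta_1u_1+\cdots+\beta_ju_j, \qquad 0\le j\le i,
\]
all lie in $X$. Since $y_0\in T_i$ and $y_i\notin T_i$, there is a $j$ with $y_{j-1}\in T_i$ and $y_j\notin T_i$. For \textit{every} $u\in\Fqn$, the vectors in $\beta_ju_j+\Fqm u$ have rank at most $2\le i$. Lemma~\ref{lem:key}(2), applied to the pair $(y_{j-1},\beta_ju_j)$, now gives $\Fqn\subseteq X$. Therefore $X=\Fqmn$.
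\end{proof}

The proof of the other theorem does not use the one just given.

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Suppose that $2\le i\le n-2$ and $m\ge i+1$. A maximal chain of $\mL_i$ contains a hyperplane of $\Fqmn$, so it is enough to show that no hyperplane $H$ is modular. After permuting coordinates we have $e_n\notin H$, that is, $\Fqmn=H\oplus\langle e_n\rangle$. Take $\Fq$-linearly independent $\gamma_1,\ldots,\gamma_{i+1}\in\Fqm$ and put
\[
y:=\gamma_1e_1+\cdots+\gamma_ie_i, \qquad z:=\gamma_{i+1}e_{i+1}+\beta e_n,
\]
where $\beta\in\Fqm$ is chosen so that $y+z\in H$. Then $y\in T_i$, and $z+\Fqm e_n\subseteq T_2\subseteq T_i$. Since $n>i+1$, all of $\gamma_1,\ldots,\gamma_{i+1}$ are entries of $y+z$, so $y+z\notin T_i$. If $H$ were modular, Lemma~\ref{lem:key}(2) would give $e_n\in H$, a contradiction.

In all other cases the maximal chain $E_0<E_1<\cdots<E_n$ consists of modular elements, by Lemma~\ref{lem:criterion}. Indeed, if $i\ge n-1$ or $m\le i$, then $E_{n-1}\subseteq T_i$. If $i=1$, then by~\eqref{eq:T} the elements of $\mL_1$ are the spans of subsets of $\Fqn$. Equivalently, they are the solution spaces of homogeneous linear systems with coefficients in $\Fq$, and these are closed under intersection.
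\end{proof}

\begin{remark}
The feature of the rank weight that drives the argument is that $\rk(y-\alpha u)\le\rk(y)$ whenever $\alpha$ is an entry of $y$ and $u\in\Fqn$. The Hamming weight has no such property. This accounts for the different behavior at $i=2$, where the Dowling lattice is supersolvable for all $n$; see~\cite{dowling1973}.
\end{remark}

\section{The Characteristic Polynomial in the Supersolvable Case}
\label{sec:chi}

For completeness, we close by reading off the formulas of~\cite[Section~4]{CR} from the chain $E_0<\cdots<E_n$. The count is the same as the one made there for $i=n-1$.

\begin{corollary}
The characteristic polynomials of the supersolvable rank-metric lattices are as follows.
\begin{enumerate}[label=(\arabic*)]
\item If $i=1$, then $\displaystyle\chi(\mL_i;\lambda)=\prod_{k=0}^{n-1}(\lambda-q^k)$.
\item If $i=n$ or $m\le i$, then $\displaystyle\chi(\mL_i;\lambda)=\prod_{k=0}^{n-1}(\lambda-q^{mk})$.
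\item If $i=n-1$, then $\displaystyle\chi(\mL_i;\lambda)=\left(\lambda-q^{m(n-1)}+\prod_{s=1}^{n-1}(q^m-q^s)\right)\prod_{k=0}^{n-2}(\lambda-q^{mk})$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:stanley} with $t_k=E_k$. Here $a_k$ is the number of vectors in $T_i$ of the form $(x_1,\ldots,x_{k-1},1,0,\ldots,0)$. Such a vector has rank $1$ exactly when all $x_j$ lie in $\Fq$, which gives~(1). If $k\le i$ or $m\le i$, then all $q^{m(k-1)}$ of them lie in $T_i$. This gives~(2), and also~(3) apart from the value of $a_n$. For $i=n-1$ and $k=n$ we must discard the vectors for which $1,x_1,\ldots,x_{n-1}$ are linearly independent over $\Fq$, and there are $\prod_{s=1}^{n-1}(q^m-q^s)$ of these.
\end{proof}

\bigskip

\begin{thebibliography}{9}

\bibitem{bonin}
J.~E. Bonin.
Modular elements of higher-weight Dowling lattices.
\emph{Discrete Mathematics}, 119:3--11, 1993.

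\bibitem{CR}
G.~Cotardo and A.~Ravagnani.
Rank-metric lattices.
\emph{Electronic Journal of Combinatorics}, 30(1):P1.4, 2023.
Statement and section numbers refer to the preprint arXiv:2206.09284.

\bibitem{CRZ}
G.~Cotardo, A.~Ravagnani, and F.~Zullo.
Whitney numbers of rank-metric lattices and code enumeration.
arXiv:2412.13906, 2024.

\bibitem{dowling1971}
T.~A. Dowling.
Codes, packings and the critical problem.
In \emph{Atti del Convegno di Geometria Combinatoria e sue Applicazioni}, pages 209--224. Perugia, 1971.

\bibitem{dowling1973}
T.~A. Dowling.
A $q$-analog of the partition lattice.
In \emph{A Survey of Combinatorial Theory}, pages 101--115. North-Holland, 1973.

\bibitem{stanley1972}
R.~P. Stanley.
Supersolvable lattices.
\emph{Algebra Universalis}, 2:197--217, 1972.

\bibitem{EC1}
R.~P. Stanley.
\emph{Enumerative Combinatorics}, volume~1.
Cambridge University Press, second edition, 2011.

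\end{thebibliography}

\end{document}
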